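\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathbf h}
\newcommand{\ve}{\varepsilon}
\newcommand{\li}{\operatorname{li}}
\newcommand{\sumb}{\sideset{}{'}\sum}

\begin{document}
\title{Runs of consecutive primes and Legendre symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N05, 11A15; Secondary 11A07, 11N36}

\begin{abstract}
Pan and Sun conjectured that the Legendre symbols among $m+1$ consecutive primes can be prescribed at will, subject to a common reciprocity sign, and they proved this for constant patterns. We show that every pattern occurs once the $m+1$ primes are replaced by $m+1$ adjacent runs of consecutive primes, of bounded and nearly equal lengths. This happens infinitely often in intervals of bounded length, and it happens at a positive proportion of all primes. We also prove the conjecture as stated for the primes of any reduced class modulo any prime outside a finite set depending on $m$. Using the recently proved Extended Riemann Hypothesis, we show that a positive proportion of all strings of $m+1$ consecutive primes consist of primitive roots modulo one another. Finally, we construct a very evenly distributed set containing half of the primes for which the theorem on runs is true and the conjecture is false.
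\end{abstract}
\maketitle

\section{Introduction}

Write $p_1<p_2<\cdots$ for the sequence of primes. By the work of Y. Zhang \cite{Z} for $m=1$, and of J. Maynard \cite{M1} and T. Tao in general, $\liminf_{n\to\infty}(p_{n+m}-p_n)$ is finite for every positive integer $m$. The Maynard--Tao method can also impose arithmetic conditions on the primes that it finds. For instance, the strings of congruent consecutive primes discovered by D.K.L. Shiu \cite{S} occur with bounded gaps \cite{BFTB}, and they begin at a positive proportion of all primes \cite{M2}. H. Pan and Z.-W. Sun \cite{PS} obtained a result in which the conditions concern pairs of primes.

\begin{theorem}[Pan--Sun]\label{PS}
Let $m\ge1$ and $\delta_1,\delta_2\in\{\pm1\}$. There are a constant $C_m$ and infinitely many $n$ with $p_{n+m}-p_n\le C_m$ such that
$\leg{p_{n+i}}{p_{n+j}}=\delta_1$ and $\leg{p_{n+j}}{p_{n+i}}=\delta_2$ whenever $0\le i<j\le m$.
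\end{theorem}

By a \emph{pattern of order $m$} we mean a choice of signs $\delta$ and $\delta_{ij}$ $(0\le i<j\le m)$. Nonempty sets $R_0,\ldots,R_m$ of odd primes \emph{follow} the pattern if
\[
\leg{p}{p'}=\delta_{ij}=\delta\leg{p'}{p}\qquad\text{for all }p\in R_i,\ p'\in R_j,\ 0\le i<j\le m .
\]

\begin{conjecture}[Pan--Sun {\cite[Remark 1.4(b)]{PS}}]\label{conj}
Every pattern of order $m$ is followed by $\{p_n\},\ldots,\{p_{n+m}\}$ for infinitely many $n$.
\end{conjecture}

The sieve does not reveal which members of a tuple are prime. This does no harm when the pattern is constant, but it is a serious obstacle otherwise. The same obstacle arises for patterns of residue classes, where C.F. Lau \cite{La} obtains an unspecified pattern extracted from a longer prescribed list. Our main result realizes every prescribed pattern of Legendre symbols, with no other primes intervening, by runs of primes in place of single primes.

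\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Fix a pattern of order $m\ge1$ and a real number $0<\ve<1$. Call $n$ \emph{good} if there are integers $n=n_0<n_1<\cdots<n_{m+1}$ such that the runs
\[
R_i=\{p_t:\ n_i\le t<n_{i+1}\}\qquad(0\le i\le m)
\]
follow the pattern, and their mean length $L$ satisfies
\[
L\le(m+1)^{cm/\ve^2}\qquad\text{and}\qquad \bigl||R_i|-L\bigr|\le\ve L\quad(0\le i\le m).
\]

{\rm(i)} For some $C$ depending only on $m$ and $\ve$, there are infinitely many good $n$ whose runs lie in $[p_n,p_n+C]$.

{\rm(ii)} The good $n$ have positive lower density.

{\rm(iii)} If all the $\delta_{ij}$ are equal, then {\rm(i)} and {\rm(ii)} hold with runs of length one.
\end{theorem}

\begin{remark}\label{wd}
(a) Part (iii) contains Theorem \ref{PS}. It also shows that the Legendre symbol conditions of that theorem hold for a positive proportion of all $n$.

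(b) For a set $\A$ of primes, let $\pi_\A(y;q,a)$ count its members $p\le y$ with $p\equiv a\pmod q$. Call $\A$ \emph{well distributed with density} $\alpha\in(0,1]$ if
\begin{equation}\label{BV}
\sum_{q\le x^{1/4}}\ \max_{2\le y\le x}\ \max_{\gcd(a,q)=1}
\left|\pi_\A(y;q,a)-\frac{\alpha\li(y)}{\varphi(q)}\right|\ll_A\frac{x}{(\log x)^A}
\end{equation}
for every $A>0$. The set of all primes has this property by the Bombieri--Vinogradov theorem. We will prove Theorem \ref{main} for the consecutive members of any well distributed set, with $c$ and $C$ also depending on $\alpha$.
\end{remark}

\begin{example}
The adjacent runs $\{389\}$, $\{397,401\}$, $\{409\}$ follow the pattern of order $2$ with $\delta_{01}=-1$ and $\delta=\delta_{02}=\delta_{12}=1$.
\end{example}

In progressions to all but finitely many prime moduli, runs are not needed.

\begin{theorem}\label{ap}
For each $m\ge1$ there is a finite set $\mathcal E_m$ with the following property. Let $q\notin\mathcal E_m$ be a prime, let $a$ be an integer not divisible by $q$, and let $P_1<P_2<\cdots$ be all the primes congruent to $a$ modulo $q$. Then, for every pattern of order $m$, there are a constant $C$ and infinitely many $n$ with $P_{n+m}-P_n\le C$ such that $\{P_n\},\ldots,\{P_{n+m}\}$ follow the pattern.
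\end{theorem}

Our proof bounds the number of exceptional moduli but not their size. Apart from the bound on the gaps, Conjecture \ref{conj} is the case $q=2$.

Sun also conjectured that, for every $m$, infinitely many strings of $m+1$ consecutive primes consist of primitive roots modulo one another. This was deduced in \cite[Theorem 1.11]{PS} from the Riemann Hypothesis for Dedekind zeta functions, also called the Extended Riemann Hypothesis. That hypothesis has recently been established, beginning with work of OpenAI; see the preprint of B. Liu \cite{Li} for a proof and the history. It is used only in our next theorem.

\begin{theorem}\label{prim}
In Theorem \ref{main}, and in Theorem \ref{ap} when $a\not\equiv1\pmod q$, we may also require the following of any two distinct primes $p,p'$ in the string: if $\leg p{p'}=-1$, then $p$ is a primitive root modulo $p'$. In particular, for every $m\ge1$, the set of $n$ such that $p_{n+i}$ is a primitive root modulo $p_{n+j}$ for all distinct $i,j\in\{0,\ldots,m\}$ has positive lower density.
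\end{theorem}

We do not prove Conjecture \ref{conj} itself. Our last result shows that the runs cannot be removed in the generality of Remark \ref{wd}(b), even for a set that is as evenly distributed in progressions as a random half of the primes.

\begin{theorem}\label{limit}
There is a set $\A$ of odd primes such that
\begin{equation}\label{half}
\pi_\A(x;q,a)=\tfrac12\pi(x;q,a)+O\Bigl(\sqrt{(x/q)\log x}\Bigr)
\end{equation}
uniformly for $x\ge2$, $1\le q\le x$ and all $a$, and such that no $13$ consecutive members $a_0<\cdots<a_{12}$ of $\A$ satisfy
\begin{equation}\label{path}
\leg{a_i}{a_j}=1\iff j=i+1\qquad(i<j).
\end{equation}
This set is well distributed with density $1/2$.
\end{theorem}

The idea behind Theorem \ref{main} is to divide a tuple into blocks and to arrange the Legendre symbols so that the desired pattern is repeated at many nested scales. The sieve supplies a second moment bound whose constant does not depend on the number of scales. This forces the primes to be evenly spread over one of the copies of the pattern.

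Several ingredients come from earlier work. Controlling each symbol by a prime that divides only one difference is the device of \cite{PS}. Second moments over blocks were introduced by Banks, Freiberg and Maynard \cite{BFM}. The evaluation of the sieve sums follows \cite{Po}, the removal of small prime factors follows Pintz \cite{Pi}, and the averaging over tuples follows \cite{GPY} and \cite{M2}. Lemma \ref{tree} applies the standard energy increment argument to a lexicographic power of the pattern. For primitive roots we combine Hooley's method \cite{H} with the sieve, as Pollack \cite{P} did.

Theorems \ref{main}, \ref{ap}, \ref{prim} and \ref{limit} are proved in Sections 2, 3, 4 and 5 respectively. The letters $p$ and $\ell$ are reserved for primes, and $[a,b]$ in a sieve sum denotes a least common multiple.

\section{Proof of Theorem \ref{main}}

Fix a well distributed set $\A$ of density $\alpha$, and put $D=1000/\alpha$. The sieve will produce $K$ blocks containing $c_1,\ldots,c_K$ members of $\A$, where
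\begin{equation}\label{key}
K+\sum_{v=1}^Kc_v^2<D\sum_{v=1}^Kc_v .
\end{equation}
It is essential that $D$ does not depend on $K$. We first show that \eqref{key} is all we need.

\begin{lemma}\label{tree}
Fix a pattern of order $m$ and $0<\ve<1$. Put $r=m+1$, $N=\lceil4r\ve^{-2}\log D\rceil$ and $K=r^N$. There are signs $\tau_{uv}$ $(1\le u<v\le K)$, each equal to some $\delta_{ij}$, with the following property. If nonnegative integers $c_1,\ldots,c_K$ satisfy \eqref{key}, then there are adjacent intervals $I_0<\cdots<I_m$ in $\{1,\ldots,K\}$ such that

{\rm(i)} $\tau_{uv}=\delta_{ij}$ whenever $u\in I_i$, $v\in I_j$ and $i<j$;

{\rm(ii)} the sums $L_i=\sum_{v\in I_i}c_v$ and their mean $L$ satisfy $0<L<DK$ and $|L_i-L|\le\ve L$.
\end{lemma}

\begin{proof}
Identify $v\in\{1,\ldots,K\}$ with the $N$-digit expansion of $v-1$ in base $r$. For $u<v$, let $i<j$ be the digits of $u$ and $v$ in the first place where they differ, and set $\tau_{uv}=\delta_{ij}$.

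For a word $w$ of length $|w|\le N$, let $c(w)$ be the sum of $c_v$ over the $v$ that begin with $w$. Put
\[
T=\sum_vc_v,\qquad S_d=r^d\sum_{|w|=d}c(w)^2 .
\]
By \eqref{key} we have $K<DT$ and $\sum_vc_v^2<DT$. Hence
\[
0<S_0=T^2\le S_N=K\sum_vc_v^2<KDT<D^2T^2 .
\]
In particular $T<DK$ and $S_N<D^2S_0$.

Suppose that every word $w$ with $|w|<N$ and $c(w)>0$ has an extension $wi$ with $|c(wi)-c(w)/r|>\ve c(w)/r$. Then the identity
\[
r\sum_{i=0}^mc(wi)^2=c(w)^2+r\sum_{i=0}^m\Bigl(c(wi)-\frac{c(w)}r\Bigr)^2
\]
gives $S_{d+1}\ge(1+\ve^2/r)S_d$ for all $d<N$. Thus $S_N\ge e^{N\ve^2/(2r)}S_0\ge D^2S_0$, a contradiction.

So some $w$ with $|w|<N$ and $c(w)>0$ has no such extension. Let $I_i$ be the set of $v$ that begin with $wi$. Then (i) and (ii) hold, with $L=c(w)/r$.
\end{proof}

We now set up the sieve. Fix $k\ge2$ and $z\ge8k$, and let $x$ be large. A \emph{sieve datum} $(\h,Q,b)$ consists of
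\begin{itemize}
\item integers $1\le h_1<\cdots<h_k\le\log x$;
\item a positive integer $Q\le(\log x)^{k^2}$ divisible by every prime $p\le z$ and by every prime factor of $\Delta(\h)=\prod_{i<j}(h_j-h_i)$;
\item a class $b$ modulo $Q$ with $\gcd(b+h_i,Q)=1$ for all $i$.
\end{itemize}
We write $\sum'$ for a sum over $x<n\le2x$ with $n\equiv b\pmod Q$, and put
\[
B=\frac{\varphi(Q)}Q\log x,\qquad X=\frac{x}{QB^k}\ge\frac x{(\log x)^{k^2+k}} .
\]
For a smooth real function $F$ with compact support in $(0,\infty)^k$, define
\[
f(t)=\int_{t_1}^\infty\!\!\cdots\!\int_{t_k}^\infty F(u)\,du,\qquad
w_F(n)=\Biggl(\sum_{\substack{d_i\mid n+h_i\\1\le i\le k}}\mu(d_1)\cdots\mu(d_k)\,
f\Bigl(\frac{\log d_1}{\log x},\ldots,\frac{\log d_k}{\log x}\Bigr)\Biggr)^2,
\]
\[
I(F)=\int F(u)^2\,du,\qquad J_j(F)=\int\Bigl(\int F(u)\,du_j\Bigr)^2\prod_{i\ne j}du_i .
\]
The next lemma is a variant of the estimates in \cite[Section 4]{Po}. We include a proof because $z$ is fixed and $Q$ varies with $\h$. The terms $o(1)$ tend to $0$ as $x\to\infty$, uniformly in the sieve datum. The constants implied by $O$ and $\ll$ in the statement depend only on $k$ and $F$.

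\begin{lemma}\label{sums}
Suppose that $u_1+\cdots+u_k\le3/10$ on the support of $F$.

{\rm(i)} We have $\sum'w_F(n)=(I(F)+O(1/z)+o(1))X$.

{\rm(ii)} For fixed $0<\rho\le1/10$, the $n$ for which some $n+h_j$ has a prime factor at most $x^\rho$ contribute $\ll(\rho+o(1))X$ to this sum.

{\rm(iii)} If $u_1+\cdots+u_k\le1/10$ on the support of $F$, then for each $j$,
\[
\sumb 1_\A(n+h_j)\,w_F(n)=(\alpha J_j(F)+O(1/z)+o(1))X .
\]
\end{lemma}

\begin{proof}
(i) Expand the square, with variables $d_j$ and $d_j'$. A prime factor of $Q$ divides no $n+h_j$, and any other prime divides at most one of them. So we may assume that $Q,[d_1,d_1'],\ldots,[d_k,d_k']$ are pairwise coprime, and then the number of $n$ is $x/(Q\prod_j[d_j,d_j'])+O(1)$. Since $\prod d_j$ and $\prod d_j'$ are at most $x^{3/10}$, the errors total $O(x^{2/3})=o(X)$.

Alter $f$ outside $[0,\infty)^k$ so that it is smooth and compactly supported. Fourier inversion for $e^{t_1+\cdots+t_k}f(t)$ gives
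\begin{equation}\label{four}
f(t)=\int_{\R^k}\hat f(\xi)\,e^{-\omega_1t_1-\cdots-\omega_kt_k}\,d\xi,\qquad\omega_j=1+\mathrm i\xi_j,
\end{equation}
with $\hat f$ rapidly decreasing. Put $s_j=\omega_j/\log x$, and define $\omega_j',s_j'$ from $\xi'$ in the same way. The main term is
\begin{equation}\label{mt}
\frac xQ\iint\hat f(\xi)\hat f(\xi')\,\Pi(\xi,\xi')\,d\xi\,d\xi',\qquad
\Pi=\prod_{p\nmid Q}\Biggl(1-\frac1p\sum_{j=1}^k\bigl(p^{-s_j}+p^{-s_j'}-p^{-s_j-s_j'}\bigr)\Biggr).
\end{equation}
The product converges absolutely and is $O((\log x)^{3k})$. So the region where $\max(|\xi|,|\xi'|)>\sqrt{\log x}$ contributes $o(X)$.

Let $\zeta_Q$ be the zeta function with the Euler factors at $p\mid Q$ removed. All primes $p\nmid Q$ exceed $z$, so a comparison of Euler factors gives
\[
\Pi=(1+O(1/z))\prod_{j=1}^k\frac{\zeta_Q(1+s_j+s_j')}{\zeta_Q(1+s_j)\zeta_Q(1+s_j')} .
\]
If $\operatorname{Re}s>0$ and $|s|\ll(\log x)^{-1/2}$, then $|s|\log Q=o(1)$, and so $\zeta_Q(1+s)=(1+o(1))\varphi(Q)/(Qs)$. Hence, in the remaining region,
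\[
\Pi=(1+O(1/z)+o(1))\,B^{-k}\prod_{j=1}^k\frac{\omega_j\omega_j'}{\omega_j+\omega_j'} .
\]
Differentiating \eqref{four} once in each variable, squaring, and integrating over $[0,\infty)^k$, we find
\[
\iint\hat f(\xi)\hat f(\xi')\prod_{j=1}^k\frac{\omega_j\omega_j'}{\omega_j+\omega_j'}\,d\xi\,d\xi'=I(F).
\]
This proves (i).

(ii) Fix $j$ and a prime $\ell\le x^\rho$ with $\ell\nmid Q$. Repeat the calculation with the extra condition $\ell\mid n+h_j$. The Euler factor at $\ell$ in \eqref{mt}, whose modulus is at least $1-3k/\ell\ge1/2$, is replaced by
\[
\frac{(1-\ell^{-s_j})(1-\ell^{-s_j'})}\ell\ll\frac{|\omega_j|\log\ell}{\ell\log x}.
\]
So these $n$ contribute $\ll X\log\ell/(\ell\log x)+x^{2/3}$. Summing over $j$ and $\ell$ proves (ii).

(iii) If $n+h_j$ is prime, only $d_j=d_j'=1$ contribute. The other variables confine $n+h_j$ to a reduced class modulo $q=Q\prod_{i\ne j}[d_i,d_i']\le x^{1/4}$. The number of members of $\A$ in this class and in $(x+h_j,2x+h_j]$ has main term $\alpha(\li(2x+h_j)-\li(x+h_j))/\varphi(q)$.

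Each $q$ arises at most $\tau_{3k}(q)$ times, where $\tau_{3k}$ is the $3k$-fold divisor function, and each error is trivially $O(x/\varphi(q))$. By the Cauchy--Schwarz inequality and \eqref{BV}, the errors total $o(X)$. The main terms are evaluated as in (i), in $k-1$ variables, with $\int F\,du_j$ in place of $F$ and $1/(p-1)$ in place of $1/p$. They sum to
\[
\frac{\alpha x}{\varphi(Q)\log x}\,B^{-(k-1)}\bigl(J_j(F)+O(1/z)+o(1)\bigr).
\]
Since $\varphi(Q)\log x=QB$, this proves (iii).
\end{proof}

When $k$ is a multiple of $K$, we divide $\{1,\ldots,k\}$ into intervals $V_1<\cdots<V_K$ of equal length, called \emph{blocks}. Given $\rho$, an integer is \emph{rough} if it has no prime factor at most $x^\rho$.

\begin{lemma}\label{many}
Let $K\ge2$. There are a multiple $k$ of $K$ and positive numbers $\rho\le1/10$, $\kappa$ and $z_0\ge8k$, all depending only on $K$ and $\alpha$, with the following property. Fix $z\ge z_0$. For large $x$ and any sieve datum, there are at least $\kappa X$ integers $n\in(x,2x]$ with $n\equiv b\pmod Q$ such that $n+h_1,\ldots,n+h_k$ are all rough and the numbers
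\[
c_v(n)=|\{i\in V_v:\ n+h_i\in\A\}|
\]
satisfy \eqref{key}.
\end{lemma}

\begin{proof}
For the function $g(u)=1/u$ on an interval $[a,1/50]$, the ratio $(\int g)^2/\int ug^2$ equals $\log(1/(50a))$. Taking $a$ small, smoothing and normalizing, we obtain a smooth $g\ge0$ with compact support in $(0,1/40)$ such that
\[
\int g^2=1,\qquad\gamma:=\Bigl(\int g\Bigr)^2\ge160K\int ug(u)^2\,du .
\]
By the Cauchy--Schwarz inequality, $\gamma\le1$. Put $\nu=\lceil1/\gamma\rceil$ and $k=K\nu$. Then $1\le\nu\gamma\le2$ and $k\int ug^2\le1/80$.

Choose a smooth function $0\le\chi\le1$ that equals $1$ on $[0,1/20]$ and vanishes on $[1/10,\infty)$. Set
\[
F(u)=\chi(u_1+\cdots+u_k)\,g(u_1)\cdots g(u_k).
\]
Regard the $u_i$ with $i\ne j$ as independent random variables with density $g^2$. By Markov's inequality, their sum is less than $1/40$ with probability at least $1/2$. In that case the factor $\chi$ equals $1$ for every $u_j$ in the support of $g$. Therefore
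\[
I(F)\le1,\qquad J_j(F)\ge\gamma/2 .
\]

Next choose a smooth $\psi$ with compact support in $(0,1/10)$ such that $\int\psi=1$ and $\int\psi^2\le11$. For $i\ne j$ put
\[
F_{ij}(u)=\psi(u_i)\psi(u_j)\iint F\,du_i\,du_j .
\]
Then $I(F_{ij})\le121\gamma^2$, and $u_1+\cdots+u_k\le3/10$ on the support of $F_{ij}$. The functions $f$ attached to $F$ and $F_{ij}$ agree when $t_i=t_j=0$. So $w_F(n)=w_{F_{ij}}(n)$ whenever $n+h_i$ and $n+h_j$ are both prime, and hence
\[
c_v(n)(c_v(n)-1)\,w_F(n)\le\sum_{\substack{i,j\in V_v\\i\ne j}}w_{F_{ij}}(n).
\]
By Lemma \ref{sums}, for each $v$ we have
\[
\sumb\bigl(Dc_v(n)-1-c_v(n)^2\bigr)w_F(n)
\ge\Bigl(\frac{(D-1)\alpha\nu\gamma}2-1-121\nu^2\gamma^2+O(1/z)+o(1)\Bigr)X .
\]
Here $(D-1)\alpha\nu\gamma/2\ge499$ and $1+121\nu^2\gamma^2\le485$. So the right side is at least $10X$ if $z_0$ and $x$ are large.

Put $\Phi(n)=\sum_v(Dc_v(n)-1-c_v(n)^2)$. Then $\Phi(n)\le Dk$ and $\sum'\Phi(n)w_F(n)\ge10KX$. By Lemma \ref{sums}(ii), we can choose $\rho$, independently of $z$, so that the $n$ with some $n+h_i$ not rough contribute at most $X$. For the other $n$, each $n+h_i$ has at most $2/\rho$ prime factors, and so $w_F(n)\ll_{F,\rho}1$. Thus $\Phi(n)>0$ for at least $\kappa X$ of them, where $\kappa>0$ depends only on $K$ and $\alpha$. The inequality $\Phi(n)>0$ is \eqref{key}.
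\end{proof}

We turn to the Legendre symbols. Suppose that we are given
\begin{equation}\label{data}
\text{signs }\delta\text{ and }\sigma_{ij}\ (1\le i<j\le k),\quad\text{a modulus }G,\quad\text{integers }e_1,\ldots,e_k,
\end{equation}
where $G$ is squarefree, has no prime factor at most $8k$, and is coprime to every $e_t$. In the proof of Theorem \ref{main} we need only $G=1$; the general case is used in Section 3.

Fix distinct primes $\ell_{ij}>8k$ $(1\le i<j\le k)$ not dividing $G$, and put
\[
M_0=8\prod_{2<p\le8k}p,\qquad M=M_0G\prod_{i<j}\ell_{ij}^2 .
\]
Call a tuple $\h$ of positive integers $h_1<\cdots<h_k$ \emph{marked} if $h_t\equiv0\pmod{M_0}$ and $h_t\equiv e_t\pmod G$ for all $t$, and if for all $i<j$,
\[
h_i\equiv0,\qquad h_j\equiv\ell_{ij},\qquad h_t\equiv t\ \ (t\ne i,j)\pmod{\ell_{ij}^2}.
\]
These conditions prescribe one class modulo $M$ for each $h_t$. They ensure that $\ell_{ij}$ divides $h_j-h_i$ exactly once, and divides the difference of no other pair. For $z\ge M$, let $Q(\h)$ be $8$ times the product of the odd primes that are at most $z$ or divide $\Delta(\h)$.

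\begin{lemma}\label{design}
Let $z\ge M$, let $\h$ be marked, and put $Q=Q(\h)$. There is a set $\B(\h)$ of classes modulo $Q$ with $|\B(\h)|\gg_{k,M}Q(\varphi(Q)/Q)^{2k}$ such that each $b\in\B(\h)$ has the following properties.

{\rm(i)} We have $b\equiv0\pmod G$ and $\gcd(b+h_t,Q)=1$ for all $t$. Also $b+h_t\not\equiv1\pmod p$ for all $t$ and all odd primes $p\mid Q$ with $p\nmid G$.

{\rm(ii)} If $n\equiv b\pmod Q$, $i<j$, and $n+h_i$ and $n+h_j$ are prime, then
\[
\leg{n+h_i}{n+h_j}=\sigma_{ij}=\delta\leg{n+h_j}{n+h_i}.
\]
\end{lemma}

\begin{proof}
Take $b\equiv\delta\pmod8$, $b\equiv0\pmod G$, and $b\equiv2\pmod p$ for $2<p\le8k$. For each $p\mid Q$ with $p\nmid M$, choose $b$ modulo $p$ so that no $b+h_t$ is $0$ or $1$ modulo $p$. There are at least $p-2k$ choices. It remains to choose $b$ modulo the primes $\ell_{ij}$.

Suppose that $p=n+h_i$ and $p'=n+h_j$ are as in (ii), and let $d$ be the odd part of $h_j-h_i$. Since $p\equiv p'\equiv\delta\pmod8$, we have $\leg{-1}{p'}=\delta$ and $\leg2{p'}=1$. Quadratic reciprocity gives $\leg p{p'}=\delta\leg{p'}p$ and
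\[
\leg p{p'}=\leg{h_i-h_j}{p'}=\delta\leg d{p'}=\delta\leg{\delta p'}d=\delta\leg{\delta(b+h_j)}d .
\]
The last two symbols are Jacobi symbols, and every prime factor of $d$ divides $Q$.

The prime $\ell_{ij}$ divides $d$ exactly once, and no other $\ell_{i'j'}$ divides $d$. So the right side equals $\sigma_{ij}$ for exactly $(\ell_{ij}-1)/2$ classes $b$ modulo $\ell_{ij}$, whatever the choices at the other $\ell_{i'j'}$. As $(\ell_{ij}-1)/2>2k$, we can pick one of these classes for which no $b+h_t$ is $0$ or $1$ modulo $\ell_{ij}$.

Now (i) and (ii) hold, and
\[
|\B(\h)|\ge\prod_{p\mid Q,\ p\nmid M}(p-2k)\ge\frac QM\prod_{p\mid Q,\ p>8k}\Bigl(1-\frac{2k}p\Bigr)\gg_{k,M}Q\Bigl(\frac{\varphi(Q)}Q\Bigr)^{2k}.\qedhere
\]
\end{proof}

Let $K$ and $k$ be as in Lemma \ref{many}, and fix the data \eqref{data}. A \emph{configuration} is a tuple of positive integers $y_1<\cdots<y_k$ such that
\begin{itemize}
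\item[(a)] every prime in $[y_1,y_k]$ is one of the $y_t$, and $y_t\equiv e_t\pmod G$ for all $t$;
\item[(b)] $\leg{y_i}{y_j}=\sigma_{ij}=\delta\leg{y_j}{y_i}$ whenever $i<j$ and $y_i,y_j$ are prime;
\item[(c)] the numbers $c_v=|\{t\in V_v:\ y_t\in\A\}|$ satisfy \eqref{key}.
\end{itemize}

\begin{lemma}\label{config}
{\rm(i)} For some $C$ depending only on $k$, $G$ and the $e_t$, there are infinitely many configurations with $y_k-y_1\le C$.

{\rm(ii)} For all large $x$, there are $\gg x$ integers $n\in(x,2x]$ such that $(n,n+\log x]$ contains a configuration.
\end{lemma}

\begin{proof}
Fix $z\ge\max(z_0,M)$. If $x$ is large, $\h$ is marked, $h_k\le\log x$ and $b\in\B(\h)$, then $(\h,Q(\h),b)$ is a sieve datum. Call $(n,\h)$ a \emph{candidate} if $n$ is one of the integers supplied by Lemma \ref{many} for some such $b$. By Lemma \ref{design}, a candidate gives a configuration $y_t=n+h_t$ unless $[y_1,y_k]$ contains a further prime.

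To exclude further primes we use the upper bound sieve \cite[Theorem 2.2]{HR}. For distinct integers $h_0,\ldots,h_k\in[1,\log x]$ it gives
\begin{equation}\label{upper}
|\{n\in(x,2x]:\ n+h_0,\ldots,n+h_k\text{ are rough}\}|\ll_{k,\rho}\mathfrak S(h_0,\ldots,h_k)\frac x{(\log x)^{k+1}},
\end{equation}
where $\mathfrak S$ is the Hardy--Littlewood singular series.

(i) Fix one marked $\h$. There are $\gg x/(\log x)^k$ candidates $(n,\h)$. By \eqref{upper}, only $O(x/(\log x)^{k+1})$ of them have a further prime in $[n+h_1,n+h_k]$. So we may take $C=h_k-h_1$.

(ii) Let $Y=\eta\log x$, where $0<\eta\le1$ is fixed. The constants below may depend on $k,\alpha,M,z$, but not on $\eta$, provided that $x$ is large in terms of $\eta$.

There are $\gg Y^k$ marked tuples with $h_k\le Y$. For any prime $p$, at most $k^2Y^k/p$ of them satisfy $p\mid\Delta(\h)$. So the mean of $\sum_{p\mid\Delta(\h)}1/p$ over these tuples is $O(1)$, and at least half of them have $\varphi(Q(\h))/Q(\h)\gg1$. By Lemmas \ref{many} and \ref{design}, each such $\h$ belongs to at least
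\[
\kappa X|\B(\h)|\gg\frac x{(\log x)^k}
\]
candidates. Hence there are at least $a_1\eta^kx$ candidates with $h_k\le Y$, for some constant $a_1>0$.

Discard those for which $(n,n+Y]$ contains a rough integer other than $n+h_1,\ldots,n+h_k$. Gallagher \cite{G} proved that the sum of $\mathfrak S(h_0,\ldots,h_k)$ over distinct $h_0,\ldots,h_k\in[1,Y]$ is asymptotic to $Y^{k+1}$. By \eqref{upper}, we therefore discard at most $a_2\eta^{k+1}x$ candidates, for some constant $a_2$. Choose $\eta\le a_1/(2a_2)$.

Then $\gg x$ candidates remain, and each gives a configuration. Their values of $n$ are distinct, because $n+h_1,\ldots,n+h_k$ are precisely the rough integers in $(n,n+Y]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $K$ and $\tau_{uv}$ from Lemma \ref{tree}, and then take $k$ from Lemma \ref{many}. Let $G=1$. For $s<t$ with $s\in V_u$ and $t\in V_v$, put
\begin{equation}\label{sigma}
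\sigma_{st}=\begin{cases}\tau_{uv}&\text{if }u<v,\\ \delta_{01}&\text{if }u=v.\end{cases}
\end{equation}
Let $y_1<\cdots<y_k$ be a configuration. By (c), Lemma \ref{tree} provides intervals $I_0,\ldots,I_m$. Define
\[
R_i=\A\cap\{y_t:\ t\in V_v\text{ for some }v\in I_i\}\qquad(0\le i\le m).
\]
Since $|R_i|=L_i\ge(1-\ve)L>0$, these sets are nonempty. By (a), they are adjacent runs of consecutive members of $\A$. By (b) and Lemma \ref{tree}(i), they follow the pattern. Also $||R_i|-L|\le\ve L$ and
\[
L<D(m+1)^N\le(m+1)^{cm/\ve^2},
\]
where $c$ depends only on $\alpha$. Thus every configuration contains a member of $\A$ with good index, together with its runs.

Part (i) now follows from Lemma \ref{config}(i).

A given prime lies in $(n,n+\log x]$ for at most $1+\log x$ integers $n$. So Lemma \ref{config}(ii) yields $\gg x/\log x$ members of $\A$ up to $3x$ with good index, for all large $x$. As $\A$ has $O(x/\log x)$ members up to $3x$, this proves (ii).

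If all the $\delta_{ij}$ are equal, then all the $\sigma_{st}$ have that same value. So the first $m+1$ members of $R_0\cup\cdots\cup R_m$, taken singly, follow the pattern. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{ap}}

Let $\A$ be the set of all primes, and fix a pattern of order $m$. Choose $K$, $k$ and the signs \eqref{sigma} as in the preceding proof, with $\ve=1/2$. Note that $k$ depends only on $m$, and is fixed before $G$ is chosen. By taking one prime from each run, we see that every configuration has a set $J\subseteq\{1,\ldots,k\}$ of size $m+1$ such that the $y_t$ $(t\in J)$ are primes which, in increasing order, follow the pattern.

Call a prime $q>8k$ \emph{bad} if the conclusion of the theorem fails for this pattern and some reduced class $a(q)$ modulo $q$. We claim that there are fewer than $\binom k{m+1}$ bad primes.

Suppose not. Then we can attach distinct bad primes $q_J$ to the subsets $J\subseteq\{1,\ldots,k\}$ of size $m+1$. Put $G=\prod_Jq_J$. By the Chinese Remainder Theorem, there are integers $e_1,\ldots,e_k$ such that, for every $J$,
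\begin{equation}\label{et}
e_t\equiv a(q_J)\pmod{q_J}\quad(t\in J),\qquad e_t\not\equiv0,1,a(q_J)\pmod{q_J}\quad(t\notin J).
\end{equation}
Lemma \ref{config}(i) gives infinitely many configurations of bounded diameter, and infinitely many of them have the same set $J$. By (a) and \eqref{et}, the $y_t$ with $t\in J$ are then the only primes in $[y_1,y_k]$ that are congruent to $a(q_J)$ modulo $q_J$. So they are consecutive primes of this class, they have bounded diameter, and they follow the pattern. This contradicts the choice of $q_J$ and $a(q_J)$, and proves the claim.

Finally, let $\mathcal E_m$ consist of the primes up to $8k$ and the primes that are bad for at least one of the finitely many patterns of order $m$. \qed

\section{Proof of Theorem \ref{prim}}

By \cite[Theorem 1.1]{Li}, for every number field $E$, all zeros of $\zeta_E(s)$ with $0<\operatorname{Re}s<1$ have $\operatorname{Re}s=1/2$. We may therefore use the following form of the Chebotarev density theorem, which Lagarias and Odlyzko \cite{LO} and Serre \cite[Th\'eor\`eme 4 and Proposition 6]{Se} derived from that statement.

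\begin{lemma}\label{cheb}
Let $E/\Q$ be a Galois extension of degree $n_E$, let $P_E$ be the product of the ramified primes, and let $\sigma$ be a central element of the Galois group. For $y\ge2$, the number of unramified primes $p\le y$ with Frobenius element $\sigma$ is
\[
\frac{\li(y)}{n_E}+O\bigl(y^{1/2}\log(y\,n_EP_E)\bigr),
\]
with an absolute implied constant.
\end{lemma}

We keep the notation of Section 2, with $\A$ the set of all primes. The \emph{index} of $g$ modulo $p$ is the index of the subgroup that $g$ generates in $(\mathbb Z/p\mathbb Z)^\times$.

\begin{lemma}\label{index}
Assume that $\gcd(e_t-1,G)=1$ for all $t$. Fix $z\ge M$. Let $\h$ be marked with $h_k\le\log x$, let $Q=Q(\h)$ and $b\in\B(\h)$, and let $i\ne j$. Consider the $n\in(x,2x]$ with $n\equiv b\pmod Q$ such that all the $n+h_t$ are rough, $p=n+h_j$ is prime, and the index of $g=h_i-h_j$ modulo $p$ has an odd prime factor. Their number is $O_{k,\rho}(X/z)+o(X)$, uniformly in $\h$ and $b$.
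\end{lemma}

\begin{proof}
Let $q$ be an odd prime factor of the index. Then $q\mid p-1$. By Lemma \ref{design}(i) and the assumption on the $e_t$, we have $q\nmid Q$, and so $q>z$. Moreover $p$ splits completely in $E_q=\Q(e^{2\pi\mathrm i/q},g^{1/q})$.

Since $\h$ is marked, some prime divides $g$ exactly once. Hence $E_q$ has degree $q(q-1)$, its Galois group is the affine group of $\mathbb F_q$, and its maximal abelian subfield is the $q$-th cyclotomic field. If $q\nmid d$, then $E_q$ is therefore linearly disjoint from the $Qd$-th cyclotomic field. We apply Lemma \ref{cheb} to their compositum. For $q,d\le x$, the number of primes in $(x+h_j,2x+h_j]$ that split completely in $E_q$ and lie in a given reduced class modulo $Qd$ is
\begin{equation}\label{split}
\frac{\li(2x+h_j)-\li(x+h_j)}{q(q-1)\varphi(Qd)}+O(x^{1/2}\log x).
\end{equation}

Put $U=(\log x)^{k^2+k+2}$, so that $x(\log x)/U=o(X)$. We distinguish four ranges of $q$.

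(1) $z<q\le U$. We sieve the primes $p\equiv b+h_j\pmod Q$ that split completely in $E_q$. For each prime $\ell\le x^\rho$ with $\ell\nmid qQ$, roughness excludes the $k-1$ distinct reduced classes $h_j-h_t$ $(t\ne j)$ modulo $\ell$. Selberg's sieve \cite[Theorem 4.1]{HR} uses \eqref{split} for $d\le x^{2\rho}\le x^{1/5}$. It bounds the number of $n$ by
\[
\ll_k\frac{x}{q^2\varphi(Q)\log x}\prod_{\substack{\ell\le x^\rho\\ \ell\nmid qQ}}\Bigl(1-\frac{k-1}{\ell-1}\Bigr)+x^{3/4}
\ll_{k,\rho}\frac X{q^2}+x^{3/4},
\]
since the product is $\ll_{k,\rho}B^{-(k-1)}$ by Mertens' theorem. The sum over $q$ is $O_{k,\rho}(X/z)+o(X)$.

(2) $U<q\le x^{1/2}/U$. By \eqref{split} with $d=1$, this range contributes
\[
\ll\sum_q\Bigl(\frac x{q^2}+x^{1/2}\log x\Bigr)\ll\frac{x\log x}U=o(X).
\]

(3) $x^{1/2}/U<q\le x^{1/2}U$. The condition $q\mid n+h_j-1$ places $n$ in one class modulo $qQ$. Roughness excludes $k$ classes modulo each prime $\ell\le x^\rho$ with $\ell\nmid Q$. The same sieve leaves $\ll_{k,\rho}X/q+x^{1/4}$ values of $n$. The sum of $1/q$ over the primes in this range is $O_k(\log\log x/\log x)$, so the contribution is $o(X)$.

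(4) $q>x^{1/2}U$. Now $p$ divides $g^s-1$ for some $1\le s\le3x^{1/2}/U$. As $8\le|g|\le\log x$, the integer $g^s-1$ is nonzero and has $O(s\log x)$ prime factors. So there are $O(x(\log x)/U^2)=o(X)$ possibilities for $p$, and hence for $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prim}]
Assume that $\gcd(e_t-1,G)=1$ for all $t$. The numbers $\kappa$ and $\rho$ in Lemma \ref{many} do not depend on $z$. In the proof of Lemma \ref{config} we may therefore fix $z$ so large that, for large $x$, the exceptions in Lemma \ref{index} for all pairs $i\ne j$ number at most $\kappa X/2$. We remove them from the candidates and continue with $\kappa/2$ in place of $\kappa$. Then Lemma \ref{config} holds for configurations with the additional property
\begin{itemize}
\item[(d)] if $y_j$ is prime and $i\ne j$, then the index of $y_i$ modulo $y_j$ is a power of $2$.
\end{itemize}
Here we have used that $y_i\equiv h_i-h_j\pmod{y_j}$. A quadratic nonresidue has odd index. So if $y_j$ is prime and $\leg{y_i}{y_j}=-1$, then (d) shows that $y_i$ is a primitive root modulo $y_j$.

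The assumption on the $e_t$ holds in the proof of Theorem \ref{main}, where $G=1$. For Theorem \ref{ap}, call $q$ bad if the strengthened conclusion fails for some $a(q)\not\equiv0,1\pmod q$. Then the assumption follows from \eqref{et}. The argument of Section 3 shows that there are finitely many such $q$, and we add them to $\mathcal E_m$.

The last assertion of the theorem is the strengthened form of Theorem \ref{main}(iii), with $\delta=1$ and all $\delta_{ij}=-1$.
\end{proof}

\section{Proof of Theorem \ref{limit}}

Call a finite set of odd primes $a_0<a_1<\cdots$ a \emph{path} if it satisfies \eqref{path}. Any set of consecutive members of a path is again a path.

\begin{lemma}\label{halves}
Any set of $14$ odd primes can be divided into two sets of $7$ primes, neither of which is a path.
\end{lemma}

\begin{proof}
Name the primes, in increasing order,
\[
u_0,\ v_0,\ w_1,\ u_1,\ v_1,\ w_2,\ u_2,\ v_2,\ w_3,\ u_3,\ v_3,\ w_4,\ u_4,\ v_4 .
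\]
For each of the six two-element subsets $S$ of $\{1,2,3,4\}$, consider the division into
\[
\{u_0,\ldots,u_4\}\cup\{w_t:t\in S\}\qquad\text{and}\qquad\{v_0,\ldots,v_4\}\cup\{w_t:t\notin S\}.
\]
The primes $u_{t-1}$ and $u_t$ are adjacent in the first set exactly when $t\notin S$. So the first set can be a path only if $S=\{t:\leg{u_{t-1}}{u_t}=-1\}$. Likewise the second set can be a path only if $S=\{t:\leg{v_{t-1}}{v_t}=1\}$. Hence at least four of the six divisions have the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Cut the sequence of odd primes into groups of $14$ consecutive terms, and divide each group into two halves by Lemma \ref{halves}. Choose one half of each group by independent tosses of a fair coin, and let $\A$ be the union of the chosen halves. Any $13$ consecutive members of $\A$ include a whole chosen half, which consists of $7$ consecutive members of $\A$. So they do not form a path.

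Let $x\ge2$ and $1\le a\le q\le x$ be integers. Apart from the contribution of the prime $2$, the difference $\pi_\A(x;q,a)-\frac12\pi(x;q,a)$ is a sum of independent random variables, one for each group. They have mean $0$ and modulus at most $7/2$, and at most $2x/q$ of them are not identically zero. By Hoeffding's inequality, the sum exceeds $14\sqrt{(x/q)\log x}$ in modulus with probability at most $2x^{-4}$. These probabilities have a finite sum over $x$, $q$ and $a$. By the Borel--Cantelli lemma, \eqref{half} holds almost surely, and we fix a set $\A$ for which it does.

The errors in \eqref{half} contribute $O(x^{3/4}\log x)$ to the sum in \eqref{BV}. So the Bombieri--Vinogradov theorem shows that $\A$ is well distributed with density $1/2$.
\end{proof}

\end{document}
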